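# Phase reduction of spatiotemporal rhythms under singular and strong small-scale noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillating pattern of a reaction-diffusion system can be described by a single phase when perturbations keep the concentrations close to a limit cycle. In two and three dimensions, noise with a short correlation length violates this condition even at small intensity, and the usual noise-induced frequency shift diverges. Here we prove a phase reduction theorem that is uniform in the spatial correlations of the noise. It covers general kinetics in up to three dimensions with local fluctuations of order one, and renormalized polynomial kinetics with space-time white noise in two dimensions. The frequency and the phase sensitivity function are those of a system whose kinetics is averaged over the local fluctuations. The remaining frequency shift is a convergent trace. We obtain an error bound on the time scale of phase diffusion and beyond, and deduce the stochastic equation for the synchronization of two media. A solvable example shows that reduction around the noise-free cycle can give both the frequency and the phase diffusion constant incorrectly at leading order.

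## I. Introduction

Phase reduction replaces a weakly perturbed oscillator by one equation for its phase, and much of the theory of synchronization rests on it [1,2]. For noisy oscillators with finitely many variables, the reduced equation predicts phase diffusion and a frequency shift proportional to the noise intensity [3,4]. Both have been established rigorously [5].

Nakao, Yanagita, and Kawamura [6] extended phase reduction to limit cycles of reaction-diffusion (RD) systems, including target waves and spirals. They formally derived the equation $\dot\theta=\omega+[Q(\theta),p]$ for a weak perturbation $p$, where $Q$ solves an adjoint equation, and named noise-induced synchronization as an application. Amplitude coordinates have since been added [7] and made rigorous [8]. For stochastic RD systems, the closest result to ours is that of Adams and MacLaurin [9], who proved an Itô formula for the phase and determined its long-time drift; see also Refs. [10,11].

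These stochastic theories fix the spatial covariance of the noise and let its amplitude tend to zero. They also require function-valued solutions, which allows spatially white noise only in one dimension. In two and three dimensions, the local variance of the concentrations diverges as the correlation length decreases. The state can then be far from the limit cycle at a typical point, although the pattern is well defined on larger scales.

Several ingredients for this regime are known. Wick renormalization defines the two-dimensional equations with white noise [12], and concentration near stable equilibria has been proved for them [13]. Weak small-scale noise can change the deterministic limit on bounded time intervals [14,15]. Gaussian averages of general kinetics appear in the study of weak universality [16]. Isochrons on a space of distributions have been used for phase diffusion in mean-field particle systems [17]. To our knowledge, no phase equation has been established for RD rhythms in this regime.

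The aim of this paper is to establish one. The difficulty is that the noise changes the kinetics by an amount of order one, or by an infinite amount, whereas the mean phase advance per period is needed with an error much smaller than the noise intensity $\varepsilon^2$. We reach this accuracy by expanding the phase in a weak norm, in which the local fluctuations are small. As in Refs. [5,17], we then add up the increments over successive time windows.

## II. Phase description of noisy spatiotemporal rhythms

This section states the result and applies it to synchronization. Appendix A constructs the isochrons, and Appendix B contains the proof.

### A. Phase reduction around the dressed limit cycle

Let $\Omega$ be a rectangular torus of dimension $d\le3$. Rectangles with no-flux boundaries are included by reflection, with all fields then taken to be even. For $X(r,t)\in\mathbb R^m$, consider

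$$dX=\{D\nabla^2X+F(X,r)+p(r,t)\}\,dt+\varepsilon B\,dW.\tag{1}$$

Here $D$ is a constant matrix with $D+D^\dagger$ positive definite, and $W$ is a cylindrical Wiener process on $L^2(\Omega;\mathbb R^m)$. The operator $B$ on $L^2$ satisfies $\|B\|\le1$ and may depend on $\varepsilon$. Space-time white noise is $B=I$. We write $[f,g]=\int f\cdot g\,dr$ and $S(t)=e^{tD\nabla^2}$, and $\partial$ denotes differentiation with respect to the concentrations.

Let $k_s(r)$ be the kernel of $S(s)BB^\dagger S(s)^\dagger$ at the point $(r,r)$. The matrix

$$\Sigma(r)=\varepsilon^2\int_0^1k_s(r)\,ds\tag{2}$$

is the local covariance produced by noise and diffusion in unit time. We fix constants $M,n$ and treat two cases.

**Case 1 (bounded local fluctuations, $d\le3$).** The kinetics is smooth in $X$ and measurable in $r$, with $|\partial^jF|\le M(1+|X|)^n$ for $j\le2m+6$. The covariance satisfies $|\Sigma(r)|\le M$ and need not be small. With $\zeta$ a standard Gaussian vector, define

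$$\bar F(X,r)=\mathbb E\,F\big(X+\Sigma(r)^{1/2}\zeta,\ r\big).\tag{3}$$

**Case 2 (arbitrary $B$, $d=2$).** The function $\bar F$ is a polynomial in $X$ of degree at most $n$, whose coefficients have Lipschitz norm at most $M$ in $r$. The kinetics is $F=\exp(-\frac12\Sigma:\partial^2)\bar F$, which inverts Eq. (3). No bound on $\Sigma$ is imposed. When $\Sigma$ is unbounded or infinite, Eq. (1) has the Wick interpretation [12] recalled in Appendix B.

We call $\bar F$ the *dressed kinetics*. Our dynamical assumption concerns only the dressed system

$$\partial_tY=D\nabla^2Y+\bar F(Y,r).\tag{4}$$

Suppose that it has a linearly stable limit cycle $\chi=\{X_0(\theta)\}$ of minimal period $T=2\pi/\omega$. Put $J=\partial\bar F(X_0)$ and $J_2=\partial^2\bar F(X_0)$. Let $Q$ be the periodic solution of the adjoint problem of Ref. [6] for this cycle,

$$\omega\,\partial_\theta Q=-J^\dagger Q-D^\dagger\nabla^2Q,\qquad[Q,\partial_\theta X_0]=1.\tag{5}$$

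Let $U_\theta(t)$ be the linearized flow starting at phase $\theta$. Quantitatively, we assume

$$\big\|U_\theta(t)h-[Q(\theta),h]\,\partial_\theta X_0(\theta+\omega t)\big\|_\infty\le Me^{-t/M}\|h\|_\infty,\tag{6}$$

and that $T$, $1/T$, and the supremum norms of $Q$ and $\partial_\theta^jX_0$ for $j\le3$ are at most $M$.

To measure distances, set

$$\kappa=\frac1{150(n+m+3)},\qquad\gamma=\frac\kappa{32},$$

and let $E$ be the closure of the smooth fields in the Hölder–Besov space $B^{-\kappa}_{\infty,\infty}$. The asymptotic phase $\Theta$ of Eq. (4) is a $C^3$ functional on a neighborhood $\mathcal U$ of $\chi$ in $E$ (Appendix A). We denote its Hessian on the cycle by $\mathcal H(\theta)=\Theta''(X_0(\theta))$.

For $h\in L^2$, put $y(t)=U_\theta(t)h$ and $y^\circ(t)=S(t)h$, and define

$$\psi_\theta(h)=\int_0^1\big[Q,\ J_2(y,y)-J_2(y^\circ,y^\circ)\big]\,dt+\mathcal H(\theta+\omega)\big(y(1),y(1)\big).$$

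In the integral, $Q$ and $J_2$ are evaluated at phase $\theta+\omega t$. For an orthonormal basis $(e_k)$ of $L^2$, let

$$\nu=\frac1{4\pi}\int_0^{2\pi}\sum_k\psi_\theta(Be_k)\,d\theta.\tag{7}$$

Finally, let $\theta(t)$ be a continuous real lift of $\Theta(X(t))$. Integrals involving $\theta(t)$ are stopped if $X$ leaves $\mathcal U$ or ceases to exist.

**Theorem.** *In Cases 1 and 2, under the assumptions above, there are constants $\varepsilon_0,C>0$ depending only on $\Omega,D,m,n,M$ with the following properties. The series (7) converges absolutely, and $|\nu|\le C$.*

*Let $0<\varepsilon\le\varepsilon_0$ and $\operatorname{dist}_E(X(0),\chi)\le\varepsilon^\gamma$. Let $p$ be progressively measurable with $\|p(t)\|_E\le\eta\le\varepsilon$. For every $t\ge0$ there is an event $\mathcal A_t$ on which, for all $s\le t$, the solution exists, $\|X(s)-X_0(\theta(s))\|_E\le C\varepsilon^\gamma$, and*

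$$\theta(s)=\theta(0)+(\omega+\varepsilon^2\nu)s+\int_0^s[Q(\theta),p]\,ds'+\varepsilon\int_0^s[Q(\theta),B\,dW]+\mathcal E(s).\tag{8}$$

*The error and the exceptional probability satisfy*

$$\mathbb E\Big(\mathbf 1_{\mathcal A_t}\sup_{s\le t}|\mathcal E(s)|\Big)\le C\varepsilon^\gamma\{1+(\varepsilon^2+\eta)t\},\qquad\mathbb P(\mathcal A_t^c)\le C_a\varepsilon^a(1+t)\tag{9}$$

*for every $a>0$, where $C_a$ depends additionally on $a$.*

This is our main result. For $B=0$ we have $\bar F=F$ and $\nu=0$, so Eq. (8) becomes the phase equation of Ref. [6] with an error bound. When $\eta=O(\varepsilon^2)$, the error tends to zero over times of order $\varepsilon^{-2}$. On any longer time scale polynomial in $1/\varepsilon$, it remains $o(\varepsilon^2t)$.

Without the term $J_2(y^\circ,y^\circ)$, Eq. (7) would be the usual averaged Itô drift [5,9]; see Eq. (B13). The subtracted term is the part that diverges for white noise. Its effect is contained, to all orders in $\Sigma$, in the dressed quantities $\omega$ and $Q$.

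### B. Phase diffusion and mutual synchronization

Consider a family of systems with $\varepsilon\to0$ that satisfies the assumptions with common constants. Suppose that

$$\sigma^2=\frac1{2\pi}\int_0^{2\pi}\|B^\dagger Q(\theta)\|_{L^2}^2\,d\theta\tag{10}$$

converges to $\sigma_0^2$. On each time window of Appendix B, whose length $L$ is a multiple of $T$, the phase advances at rate $\omega$ up to an error $O(\varepsilon^\gamma)$. The martingale in Eq. (8) therefore gains quadratic variation $\varepsilon^2L\{\sigma^2+O(\varepsilon^\gamma)\}$ per window. For $p=0$, the martingale central limit theorem and Eq. (9) give

$$\theta(s/\varepsilon^2)-\theta(0)-(\omega+\varepsilon^2\nu)s/\varepsilon^2\ \Longrightarrow\ \sigma_0\,\beta(s),\tag{11}$$

where $\beta$ is a standard Brownian motion. The convergence is in law, locally uniformly in $s$.

Next take two identical layers with independent noises, both starting within $\varepsilon^\gamma$ of $\chi$. Couple them by $p_1=-p_2=\varepsilon^2K(X_2-X_1)$ with a constant matrix $K$. The theorem applies to each layer with $\eta=O(\varepsilon^2)$, if we switch off the coupling when either layer leaves $\mathcal U$. Write $\phi=\theta_1-\theta_2$ and

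$$\Gamma(\phi)=\frac1{2\pi}\int_0^{2\pi}\big[Q(\theta+\phi),\,K\{X_0(\theta)-X_0(\theta+\phi)\}\big]\,d\theta.$$

Over one window, $[Q(\theta_1),p_1]$ integrates to $\varepsilon^2L\{\Gamma(\phi)+O(\varepsilon^\gamma)\}$. Suppose that $\phi(0)$ converges and that $\Gamma\to\Gamma_0$ uniformly. The functions $\Gamma$ are uniformly Lipschitz. Subtracting the two phase equations and using Gronwall's inequality, we find that $\phi(s/\varepsilon^2)$ converges in law to the solution of

$$d\phi=\{\Gamma_0(\phi)-\Gamma_0(-\phi)\}\,ds+\sqrt2\,\sigma_0\,d\beta.\tag{12}$$

Small-scale noise thus enters the phase-coupling function itself, through the dressed $X_0$ and $Q$.

## III. Examples

### A. Noise with a short correlation length

Let $D=\operatorname{diag}(D_i)$ and $B=B_0e^{\ell^2\nabla^2/2}$, with a constant matrix $B_0$ and $\ell\le1$. Integrating the heat kernel in Eq. (2) gives

$$\Sigma_{ij}=\varepsilon^2(B_0B_0^\dagger)_{ij}\Big\{\frac{c_d(\ell)}{D_i+D_j}+O(1)\Big\},\qquad c_2=\frac{\log(1/\ell)}{2\pi},\quad c_3=\frac1{4\pi^{3/2}\ell}.$$

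For any fixed $c>0$, Case 1 therefore allows $\ell\ge e^{-c/\varepsilon^2}$ in two dimensions and $\ell\ge c\varepsilon^2$ in three. In one dimension it includes white noise. Case 2 allows every $\ell\ge0$.

Suppose that the noise-free system has a linearly stable cycle, with data $X_F,Q_F,\omega_F$. Such cycles persist under small changes of the kinetics [18]. The assumptions on the dressed cycle then hold whenever $\|\Sigma\|_\infty$ is below a threshold independent of $\varepsilon$ and $B$. Expanding Eq. (3), regular perturbation theory gives

$$\omega=\omega_F+\frac1{4\pi}\int_0^{2\pi}[Q_F,\Sigma:\partial^2F(X_F)]\,d\theta+O(\|\Sigma\|_\infty^2).$$

Since $\nu$ is bounded, this identifies the leading frequency shift for small $\Sigma$ and small $\ell$. Unless its coefficient vanishes, it is proportional to $\varepsilon^2\log(1/\ell)$ for $d=2$ and to $\varepsilon^2/\ell$ for $d=3$.

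### B. The FitzHugh-Nagumo model

The inhibitor equation is linear and is unchanged by dressing. The dressed activator kinetics is

$$u(u-\alpha)(1-u)-v+\Sigma_{uu}(r)\,(1+\alpha-3u).$$

Hence $\omega$, $Q$, and $\Gamma$ can be computed by the adjoint method of Ref. [6] after adding one affine term. In Case 2 the same term is instead subtracted in Eq. (1). The ordinary FitzHugh-Nagumo cycle then governs the phase under two-dimensional white noise. Heterogeneous $\alpha(r)$ is allowed. Both diffusion constants must be positive, whereas the two-dimensional simulations of Ref. [6] used an immobile inhibitor.

### C. A solvable oscillatory medium

Identify $\mathbb R^2$ with $\mathbb C$, and take $D=D_0I$, $B=e^{\ell^2\nabla^2/2}$, and

$$F(X)=(1-|X|^2)X+i(\omega_0+c|X|^4)X,\qquad\omega_0,c>0.$$

Then $\Sigma=(\rho/2)I$ for a constant $\rho$, and the Gaussian moments give

$$\bar F(X)=(1-2\rho-|X|^2)X+i\{\omega_0+c(|X|^4+6\rho|X|^2+6\rho^2)\}X.$$

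For $\rho<1/2$ there is a uniform cycle $X_0=Re^{i\theta}$ with $R^2=1-2\rho$. It satisfies Eq. (6), because the Fourier mode $k$ evolves by the linearized kinetics multiplied by $e^{-D_0|k|^2t}$.

A small radial displacement $h$ decays at rate $2R^2$ and changes the angular velocity by $4c(1+\rho)Rh$. Thus $Q=\{i+2c(1+\rho)\}e^{i\theta}/(R|\Omega|)$, and

$$\omega=\omega_0+c+2c\rho(1-\rho),\qquad\sigma^2=\frac{1+4c^2(1+\rho)^2}{(1-2\rho)|\Omega|}.$$

For $d=2,3$ we can let $\varepsilon\to0$ and choose $\ell$ so that $\rho\in(0,1/2)$ stays fixed. The noise-free cycle gives these formulas with $\rho=0$. By Eq. (11), its frequency and its phase diffusion constant are both wrong at leading order, although the noise intensity tends to zero.

## IV. Conclusions

We proved a phase equation for RD rhythms whose concentrations are not pointwise close to a limit cycle and, for two-dimensional white noise, are not functions at all. The adjoint method remains valid when it is applied to the dressed kinetics and supplemented by the finite shift (7).

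The result is restricted to additive Gaussian noise and to systems in which every species diffuses. It does not cover exactly white noise in three dimensions, which requires further renormalization. We have not optimized the exponent $\gamma$.

## Appendix A: Isochrons in a space of distributions

Asymptotic phase for parabolic equations is classical [18], and its smoothness is treated in Refs. [8–10]. We include a proof because we need it in $E$, with uniform constants.

The symbol $\lesssim$ hides constants depending only on $\Omega,D,m,n,M$ and on the integrability exponents in use. For $0<t\lesssim1$ we have the standard estimates [19]

$$\|S(t)h\|_{C^{2\kappa}}\lesssim t^{-3\kappa/2}\|h\|_E,\qquad\|uh\|_E\lesssim\|u\|_{C^{2\kappa}}\|h\|_E,\qquad|[h,\varphi]|\lesssim\|h\|_E\|\varphi\|_{W^{1,1}},\tag{A1}$$

and $L^\infty\subset E\subset H^{-1}$. We also use the usual smoothing estimates for heat equations with bounded potentials. Put $N=n+m+2$ and $b=1/100$, so that $3\kappa(N+1)/2=b$. Let $\Phi_t$ be the flow of Eq. (4). Distances are taken in $E$.

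**Lemma 1.** *There are a multiple $L$ of $T$, with $1\le L\lesssim1$, and a neighborhood $\mathcal U$ of $\chi$ of uniform radius, such that the following hold.*

*(a) $\operatorname{dist}(\Phi_Lx,\chi)\le\frac12\operatorname{dist}(x,\chi)$ on $\mathcal U$.*

*(b) The asymptotic phase $\Theta:\mathcal U\to\mathbb R/2\pi\mathbb Z$ is $C^3$ with uniformly bounded derivatives. Moreover, $\Theta'(X_0(\theta))=Q(\theta)$ and $\|x-X_0(\Theta(x))\|_E\lesssim\operatorname{dist}(x,\chi)$.*

*(c) Let $h=x-X_0(\theta)$ be small in $E$, and put $v(t)=\Phi_tx-X_0(\theta+\omega t)$. For $0<t\le2L$ we have $\Theta(\Phi_tx)=\Theta(x)+\omega t$. The gradient $q(t)=\Theta'(\Phi_tx)$ solves the adjoint equation along $\Phi_tx$, and*

$$\|v(t)\|_E+t^{3\kappa/2}\|v(t)\|_{C^{2\kappa}}+\|q(t)-Q(\theta+\omega t)\|_{W^{1,\infty}}\lesssim\|h\|_E.\tag{A2}$$

*Proof.* Smoothing in Eq. (5) gives $\|Q\|_{W^{1,\infty}}\lesssim1$. Since $U_\theta(1)$ maps $E$ boundedly into $L^\infty$, Eq. (6) lets us choose $L$ so that

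$$\|U_\theta(L)h-[Q(\theta),h]\partial_\theta X_0(\theta)\|_E\le\tfrac14\|h\|_E.$$

Write the Duhamel equation for $v$ on $[0,3L]$ using the linearized flow, with the norm $\sup_t(\|v\|_E+t^{3\kappa/2}\|v\|_{C^{2\kappa}})$. The nonlinear term vanishes to second order at $v=0$. On the unit ball, this term and its first five derivatives are bounded in $L^\infty$ by the integrable weight $Ct^{-3\kappa(n+5)/2}$. The contraction principle gives a solution that is $C^4$ in $h$, with uniform bounds. This proves the estimates on $v$ in (A2).

For $P=\Phi_L$ it follows that

$$\|Px-X_0(\theta+[Q(\theta),h])\|_E\le\tfrac14\|h\|_E+C\|h\|_E^2.$$

This proves (a) and gives $\|P^{j+1}x-P^jx\|_E\lesssim2^{-j}\operatorname{dist}(x,\chi)$. The limit $P^\infty x=X_0(\Theta(x))$ defines a continuous $\Theta$ that satisfies the distance bound in (b).

The operator $P'(P^\infty x)$ has bounded powers by Eq. (6), and $P'(P^jx)$ differs from it by $O(2^{-j})$. Hence $(P^j)'$ is bounded uniformly in $j$, and the chain rule gives $\|P^j\|_{C^4}\lesssim j^3$. Interpolation along line segments, in a smaller neighborhood, yields

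$$\|P^{j+1}-P^j\|_{C^3}\lesssim j^32^{-j/4}.$$

Thus $P^\infty$ is $C^3$ with uniform bounds. Near a point of phase $\theta_0$, apply the implicit function theorem to $[Q(\theta_0),X_0(\Theta)-P^\infty x]=0$. Its derivative in $\Theta$ at that point is one, so $\Theta$ is also uniformly $C^3$. Differentiating $P^\infty$ on $\chi$ and using Eq. (6) gives $\Theta'=Q$.

Since $\Phi_t$ commutes with $P$, we have $\Theta\circ\Phi_t=\Theta+\omega t$. Differentiating this identity gives the adjoint equation for $q$. By (b), the terminal value $q(3L)$ differs from $Q(\theta)$ by a measure of total variation $O(\|h\|_E)$. The potential differs from $J$ by $O(\|h\|_Et^{-b})$ in $L^\infty$. Smoothing backward from $3L$ gives the last estimate in (A2). ∎

Taking $x\in\chi$ in (A2) also shows that $\theta\mapsto Q(\theta)$ is Lipschitz in $W^{1,\infty}$.

## Appendix B: Phase reduction theory for noisy reaction-diffusion systems

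Set $\delta=\varepsilon^\gamma$, $A=1-\nabla^2$, and $\langle a\rangle=1+|a|$. The norm in $L^l(\mathbb P)$ is written $\|\cdot\|_{(l)}$. We repeatedly use $\operatorname{Tr}A^{-2}<\infty$, which holds because $d\le3$.

### 1. Decomposition on one time window

Consider the window $[0,L]$. To evaluate $\Theta(X(L))$, we continue $X$ on $(L,2L]$ by the dressed flow, without noise or forcing. Accordingly, set $F_t=F$ for $t\le L$, and $F_t=\bar F$, $p=0$ for $t>L$. Define

$$Z(t)=\varepsilon\int_0^{t\wedge L}S(t-s)B\,dW(s),\qquad\Lambda_t=\begin{cases}\varepsilon^2\int_1^tk_s\,ds,&t\le L,\\[2pt]\varepsilon^2\int_{t-L}^tk_s\,ds,&t>L.\end{cases}$$

For $a\in\mathbb R^m$, split the kinetics into its mean and its fluctuation,

$$F_t(a+Z(t))=f_t(a)+G_t(a),\qquad\mathbb E\,G_t(a)=0.$$

In Case 1, $f_t$ is the Gaussian average of $F$ with covariance $\Sigma+\Lambda_t$. In Case 2,

$$f_t=e^{\frac12\Lambda_t:\partial^2}\bar F,\qquad G_t(a)=\sum_{k=1}^n\frac1{k!}\,\partial^kf_t(a)\,{:}Z(t)^{\otimes k}{:}\,,\tag{B1}$$

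where the Wick powers refer to the law of $Z(t)$.

For bounded $\Sigma$, Eq. (B1) is the Hermite expansion. It does not contain $\Sigma$, and in general it defines the nonlinearity in the equation for $X-Z$ [12]. The Wick powers are then the limits of those of $e^{\ell^2\nabla^2}Z$, which exist by (B8) below. This definition is independent of the time at which $Z$ is started, because that is true for each $\ell>0$. We may therefore restart $Z$ in every window.

Let $\tau=t$ for $t\le L$ and $\tau=t-L$ for $t>L$. Put

$$\mu(t)=1+\tau^{-b},\qquad\lambda_t=\|\Lambda_t\|_\infty(1+\|\Lambda_t\|_\infty)^n.$$

We have $|k_s|\lesssim s^{-d/2}$. Hence $\lambda_t\lesssim\min(1,\varepsilon^2\tau^{-1/2})$ in Case 1, and $\lambda_t\lesssim\varepsilon^2(1+|\log\tau|)^{n+1}$ in Case 2. In both cases,

$$\lambda_t\lesssim\delta^4\mu,\qquad\int_0^{2L}\lambda_t\mu\,dt\lesssim\varepsilon^2,\qquad\int_0^{2L}\lambda_t^2\mu\,dt\lesssim\varepsilon^3.\tag{B2}$$

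Differentiating the Gaussian average along $\Sigma+s\Lambda_t$ for $0\le s\le1$, or expanding (B1), gives for $j\le2$

$$|\partial^j(f_t-\bar F)(a)|\lesssim\lambda_t\langle a\rangle^n,\qquad\big|(f_t-\bar F-\tfrac12\Lambda_t:\partial^2\bar F)(a)\big|\lesssim\lambda_t^2\langle a\rangle^n.\tag{B3}$$

### 2. Gaussian estimates

**Lemma 2.** *For every finite $l$, $\big\|\sup_{t\le2L}\|Z(t)\|_E\big\|_{(l)}\lesssim\delta^4$. There is a process $\Xi_t$, depending only on the noise, with $\|\Xi_t\|_{(l)}\lesssim\delta^4$ and*

$$\|\partial^jG_t(u)\|_E\lesssim\Xi_t\,\mu\,(1+\|u\|_{C^{2\kappa}})^N\qquad(j\le2)\tag{B4}$$

*simultaneously for all $u\in C^{2\kappa}$. For a deterministic bounded coefficient $g$ and deterministic $u\in C^{2\kappa}$,*

$$\mathbb E\|gZ(t)\|_{H^{-1}}^2\lesssim\varepsilon^2\|g\|_\infty^2,\tag{B5}$$

$$\mathbb E\|\partial^jG_t(u)-\partial^{j+1}f_t(u)Z(t)\|_{H^{-1}}^2\lesssim\varepsilon^{12/5}\mu^2(1+\|u\|_\infty)^{2n}\qquad(j=0,1).\tag{B6}$$

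*Proof.* *Covariance bounds.* Since $BB^\dagger\le I$, the covariance operator $C_t$ of $Z(t)$ and its kernel satisfy

$$0\le C_t\lesssim\varepsilon^2A^{-1},\qquad\iint|C_t(r,r')|^2\,dr\,dr'\lesssim\varepsilon^4\operatorname{Tr}A^{-2}.\tag{B7}$$

Hölder's inequality for Schatten norms now gives (B5):

$$\mathbb E\|gZ\|_{H^{-1}}^2\lesssim\varepsilon^2\|A^{-1/2}gA^{-1/2}\|_{\rm HS}^2\lesssim\varepsilon^2\|g\|_\infty^2\operatorname{Tr}A^{-2}.$$

Let $\Delta_i$ be the Littlewood–Paley blocks. Their kernels have $L^s$ norm $O(2^{id(1-1/s)})$. In Case 2, (B7) gives $\mathbb E|\Delta_iZ(r)|^2\lesssim\varepsilon^2$, so the kernel of $\Delta_iC_t\Delta_k$ is bounded by $C\varepsilon^2$. This operator has norm $O(\varepsilon^22^{-i-k})$ and rank $O(2^{2\min(i,k)})$. Its kernel therefore has $L^2$ norm $O(\varepsilon^22^{-\max(i,k)})$. Interpolating and summing over $i,k$, we obtain

$$\|C_t\|_{L^s(\Omega\times\Omega)}\lesssim\varepsilon^2\quad\text{for every }s<\infty\qquad\text{(Case 2)}.\tag{B8}$$

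*The bound on $Z$.* We use the following consequence of the embedding $B^{-3\kappa/4}_{l,l}\subset E$, valid for $l\ge4d/\kappa$. If a random distribution $g$ satisfies $\|\Delta_ig(r)\|_{(l)}\le c\,2^{i\kappa/2}$ for all $i,r$, then $\big\|\|g\|_E\big\|_{(l)}\lesssim c$.

In both cases $\Delta_iZ(t,r)$ has bounded variance. The equation for $Z$ and (B7) then give

$$\|\Delta_i(Z(t)-Z(s))(r)\|_{(l)}\lesssim\min(1,\varepsilon2^{4i}|t-s|^{1/2})\le\varepsilon^{\kappa/8}2^{i\kappa/2}|t-s|^{\kappa/16}.$$

Since $\varepsilon^{\kappa/8}=\delta^4$, Kolmogorov's criterion proves the first assertion.

*Proof of (B4).* Let $g$ be a component of $\partial^jG_t(a)$, with $j\le2m+4$. In Case 1 we use the Gaussian Poincaré inequality $\|f-\mathbb Ef\|_{(l)}\lesssim\big\||\nabla f|\big\|_{(l)}$ [20] with (B7), and separately Minkowski's inequality. They give

$$\|[g,\varphi]\|_{(l)}\lesssim\langle a\rangle^n\min(\varepsilon\|\varphi\|_{L^2},\|\varphi\|_{L^1}).$$

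For the kernel of $\Delta_i$, the minimum is at most $C\varepsilon^{\kappa/3}2^{i\kappa/2}$.

In Case 2, Wick's formula bounds the covariance of $g$ by $C\mu^2\langle a\rangle^{2n}\sum_{k=1}^n|C_t(r,r')|^k$. By (B8) and the equivalence of moments in a fixed Wiener chaos [21],

$$\|[g,\varphi]\|_{(l)}\lesssim\varepsilon\mu\langle a\rangle^n\|\varphi\|_{L^s}\qquad\text{for every }s>1.$$

Choose $s$ with $2(1-1/s)=\kappa/2$. In both cases the embedding above gives $\big\|\|\partial^jG_t(a)\|_E\big\|_{(l)}\lesssim\delta^4\mu\langle a\rangle^n$. Hence

$$\Xi_t=\mu^{-1}\sum_{j\le2m+4}\int_{\mathbb R^m}\langle a\rangle^{1-N}\|\partial^jG_t(a)\|_E\,da$$

has the stated moments.

Let $\mathcal K$ be the kernel of $(1-\nabla_a^2)^{-m-1}$ on $\mathbb R^m$. It is $C^1$ and decays exponentially together with its gradient. Consequently,

$$\partial^jG_t(u)=\int\mathcal K(u-a)\,(1-\nabla_a^2)^{m+1}\partial^jG_t(a)\,da,$$

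and $\|\mathcal K(u-a)\|_{C^{2\kappa}}\lesssim(1+\|u\|_{C^{2\kappa}})^N\langle a\rangle^{1-N}$. The product estimate in (A1) proves (B4).

*Proof of (B6).* Let $R(r)$ be the field inside the norm. In Case 1 it is a function of $Z(t,r)$ whose mean and mean derivative both vanish.

Multiply the cross-covariance of $Z(t,r)$ and $Z(t,r')$ by $s\in[0,1]$, and let $e(s)$ be the resulting value of $\mathbb E\,R(r)\cdot R(r')$. By Gaussian integration by parts, each derivative in $s$ produces a factor $C_t(r,r')$ and differentiates both copies of $R$ once. Thus $e(0)=e'(0)=0$, and bounding $e''$ by Cauchy–Schwarz gives

$$|\mathbb E\,R(r)\cdot R(r')|\lesssim(1+\|u\|_\infty)^{2n}|C_t(r,r')|^2.$$

The kernel of $A^{-1}$ belongs to $L^{5/2}$ for $d\le3$, and $|C_t(r,r')|\lesssim1$. Hölder's inequality and (B7) give

$$\iint A^{-1}(r,r')|C_t(r,r')|^2\lesssim\Big(\iint|C_t|^{10/3}\Big)^{3/5}\lesssim\Big(\iint|C_t|^2\Big)^{3/5}\lesssim\varepsilon^{12/5}.$$

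In Case 2, $R$ contains only Wick powers of order at least two. Wick's formula, the same Hölder inequality, and (B8) give (B6) with $\varepsilon^4$ in place of $\varepsilon^{12/5}$. ∎

Call the window *good* if

$$\sup_{t\le2L}\|Z(t)\|_E+\|\Xi\|_{L^4(0,2L)}\le\delta^2.$$

This event depends only on the noise in $[0,L]$. By Lemma 2 and Markov's inequality, its complement has probability at most $C_a\varepsilon^a$ for every $a$.

### 3. Deviation from the dressed flow

Let $X(0)=x$ be deterministic with $\operatorname{dist}(x,\chi)\le\delta$. Put $\theta=\Theta(x)$ and $Y(t)=\Phi_tx$. From now on, $X_0,Q,J,J_2$ are evaluated at phase $\theta+\omega t$. Writing $X=Y+Z+w$, we have $w(0)=0$ and

$$\partial_tw=D\nabla^2w+\bar F(Y+w)-\bar F(Y)+(f_t-\bar F)(Y+w)+G_t(Y+w)+p.$$

All pathwise estimates below refer to a good window.

*A uniform bound.* While $\|w\|_{C^{2\kappa}}\le1$, Eq. (A2) gives $(1+\|Y+w\|_{C^{2\kappa}})^N\lesssim\mu$. By (B4) with $j=1$, the equation is locally solvable by contraction. Equations (A1) and (B2)–(B4) give

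$$\|w(t)\|_{C^{2\kappa}}\lesssim\int_0^t(t-s)^{-3\kappa/2}\big\{\mu\|w\|_{C^{2\kappa}}+(\delta^4+\Xi_s)\mu^2+\eta\big\}\,ds.$$

The Cauchy–Schwarz and Gronwall inequalities yield $\|w\|_{C^{2\kappa}}\lesssim\delta^2$. For small $\varepsilon$ the solution therefore exists on $[0,2L]$, and

$$\|X(t)-X_0\|_E\lesssim\delta,\qquad\operatorname{dist}(X(L),\chi)\le\tfrac12\delta+C\delta^2\le\delta.\tag{B9}$$

*An energy bound.* Let $w_1$ solve $\partial_tw_1=D\nabla^2w_1+Jw_1+JZ$ with $w_1(0)=0$. Then $y_1=Z+w_1$ is the linear response of the dressed cycle to the noise. Put $z=w-w_1$, and define

$$\|w\|_*=\sup_t\|w\|_{L^2}+\|w\|_{L^2_tH^1},$$

$$V=\|JZ\|_{L^2_tH^{-1}}+\|J_2Z\|_{L^2_tH^{-1}}+\|Z(3L/2)\|_{L^2},$$

$$V'=\|G_t(Y)-JZ\|_{L^2_tH^{-1}}+\|\partial G_t(Y)-J_2Z\|_{L^2_tH^{-1}}.$$

By (A2), (B2), and (B3), $\|\partial^jf_t(Y)-\partial^j\bar F(X_0)\|_\infty\lesssim\delta\mu^2$ for $j=1,2$. Equations (B5) and (B6), together with the equivalence of Gaussian moments, give

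$$\|V\|_{(4)}\lesssim\varepsilon,\qquad\|V'\|_{(2)}\lesssim\varepsilon\delta.$$

The linear energy estimate gives $\|w_1\|_*\lesssim V$. The norm $\|w\|_*$ is finite, because the source in its equation lies in $L^2_tE$. With $\hat J=\int_0^1(\partial\bar F+\partial G_t)(Y+sw)\,ds$, the equation for $z$ is

$$\partial_tz=D\nabla^2z+Jz+(\hat J-J)w+\{G_t(Y)-JZ\}+(f_t-\bar F)(Y+w)+p.$$

We have $\|\hat J-J\|_E\lesssim(\delta+\Xi_t)\mu^2$, whose $L^2_t$ norm is $O(\delta)$. The last estimate in (A1) therefore gives

$$\int|[z,(\hat J-J)w]|\,dt\lesssim\int\|\hat J-J\|_E\big(\|z\|_{H^1}\|w\|_{L^2}+\|z\|_{L^2}\|w\|_{H^1}\big)\,dt\lesssim\delta\|z\|_*\|w\|_*.$$

The term $(f_t-\bar F)(Y+w)$ is $O(\varepsilon^2)$ in $L^1_tL^2$ by (B2). Testing the equation with $z$ thus yields $\|z\|_*\lesssim\delta\|w\|_*+V'+\varepsilon^2+\eta$. Substituting $w=w_1+z$ and absorbing $\delta\|z\|_*$, we obtain

$$\|w\|_*+\|w_1\|_*\lesssim V_1,\qquad\|z\|_*\lesssim V_2,\tag{B10}$$

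where $V_1=V+V'+\varepsilon$ and $V_2=\delta V_1+V'+\eta$. Since $\eta\le\varepsilon\le\delta$,

$$\mathbb E\,V_1V_2\lesssim\varepsilon(\varepsilon\delta+\eta)\le\delta(\varepsilon^2+\eta).\tag{B11}$$

### 4. The phase increment

Put $y=X-Y$ and $q(t)=\Theta'(Y(t))$. By Lemma 1, the phase increment over $[0,L]$, minus $\omega L$, equals

$$\Theta(X(2L))-\Theta(Y(2L))=[q,y]+\tfrac12\Theta''(Y)(y,y)+O(\|y\|_E^3),$$

with the right side evaluated at time $2L$.

*Quadratic and cubic terms.* On $[3L/2,2L]$, both $X$ and $Y$ solve Eq. (4) and lie within $C\delta$ of $X_0$ in $L^\infty$. Thus $y$ solves a linear equation with potential $J+O(\delta)$, while $y_1$ solves the one with potential $J$. Smoothing from $L^2$ to $L^\infty$ and (B10) give

$$\|y(2L)\|_\infty\lesssim V_1,\qquad\|y_1(2L)\|_\infty\lesssim V,\qquad\|(y-y_1)(2L)\|_\infty\lesssim V_2.$$

Also $\|y\|_E\lesssim\delta$ and $\|\Theta''(Y(2L))-\mathcal H(\theta)\|\lesssim\delta$. The quadratic and cubic terms therefore sum to $\frac12\mathcal H(\theta)(y_1(2L),y_1(2L))+O(V_1V_2)$.

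*The linear term.* The mild equations for $q$ and $y$, with Fubini's theorem, give

$$[q,y](2L)=\int_0^L[q,p]\,dt+\varepsilon\int_0^L[q,B\,dW]+\int_0^{2L}[q,I_1+I_2+I_3+I_4]\,dt,$$

where

$$I_1=(f_t-\bar F)(Y+w),\qquad I_2=\bar F(Y+w)-\bar F(Y)-\partial\bar F(Y)w,$$

$$I_3=G_t(Y+w)-G_t(Y),\qquad I_4=G_t(Y)-\partial\bar F(Y)Z.$$

Recall that $\|q-Q\|_{W^{1,\infty}}\lesssim\delta$. By (B2) and (B3),

$$\int[q,I_1]=\tfrac12\int[Q,\Lambda_t:J_2]+O(\varepsilon^2\delta).$$

Taylor's formula gives $|I_2-\frac12J_2(w,w)|\lesssim\delta\mu|w|^2$, so

$$\int[q,I_2]=\tfrac12\int[Q,J_2(w_1,w_1)]+O(V_1V_2).$$

Next write

$$I_3=\partial G_t(Y)w+\int_0^1(1-s)\,\partial^2G_t(Y+sw)(w,w)\,ds.$$

By (A1) and (B4), the second part contributes at most $C\int\Xi_t\mu^2\|w\|_{L^2}\|w\|_{H^1}\,dt\lesssim\delta^2V_1^2$. In the first part, pair $\partial G_t(Y)\in H^{-1}$ with $q\otimes w\in H^1$. Replacing $\partial G_t(Y)$, $w$, and $q$ by $J_2Z$, $w_1$, and $Q$ costs $O(V'V_1)$, $O(VV_2)$, and $O(\delta V^2)$, respectively. Hence

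$$\int[q,I_3]=\int[Q,J_2(Z,w_1)]+O(V_1V_2).$$

Finally, consider

$$\mathcal N_0=\int_0^{2L}[q,I_4]\,dt+\varepsilon\int_0^L[q-Q,B\,dW].$$

This variable is defined whether or not the window is good. It has mean zero because $q$ and $Y$ are deterministic. Equations (B3), (B5), and (B6) and the Itô isometry give $\|\mathcal N_0\|_{(2)}\lesssim\varepsilon\delta$.

Collecting terms, we have on a good window

$$\theta(L)-\theta(0)=\omega L+\int_0^L[Q,p]\,dt+\varepsilon\int_0^L[Q,B\,dW]+\Psi+\mathcal N_0+\mathcal R.\tag{B12}$$

Here $\mathbb E(\mathbf 1_{\rm good}|\mathcal R|)\lesssim\delta(\varepsilon^2+\eta)$ by (B11), and

$$\Psi=\tfrac12\int_0^{2L}\big[Q,\ \Lambda_t:J_2+2J_2(Z,w_1)+J_2(w_1,w_1)\big]\,dt+\tfrac12\mathcal H(\theta)\big(y_1(2L),y_1(2L)\big).$$

The variable $\Psi$ is also defined on the whole probability space. It satisfies $|\Psi|\lesssim\varepsilon^2+V^2$, so $\|\Psi\|_{(2)}\lesssim\varepsilon^2$.

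### 5. The finite frequency shift

We show that $\mathbb E\Psi=\varepsilon^2\nu L$ for every starting phase. For $t\ge s$, let $y_{s,k}(t)=U_{\theta+\omega s}(t-s)Be_k$ and $y^\circ_{s,k}(t)=S(t-s)Be_k$.

The trace estimate that proved (B5) also gives $\sum_k\|gy^\circ_{s,k}\|_{L^2_tH^{-1}}^2\lesssim\|g\|_\infty^2$. By the energy estimate, $\sum_k\|y_{s,k}-y^\circ_{s,k}\|_*^2\lesssim1$. Smoothing from time $s+\frac12$ then gives $\sum_k\|y_{s,k}(s+1)\|_\infty^2\lesssim1$. Since

$$J_2(y,y)-J_2(y^\circ,y^\circ)=2J_2(y^\circ,y-y^\circ)+J_2(y-y^\circ,y-y^\circ),$$

Cauchy–Schwarz shows that the series (7) converges absolutely, with a uniform bound.

Differentiate $\Theta\circ\Phi_t=\Theta+\omega t$ twice on $\chi$. For a bounded solution $y$ of the linearized equation, this gives

$$\mathcal H(y,y)\big|_{t_1}=\int_{t_1}^{t_2}[Q,J_2(y,y)]\,dt+\mathcal H(y,y)\big|_{t_2}.\tag{B13}$$

By the Itô isometry, the random part of $\Psi$ has mean

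$$\frac{\varepsilon^2}2\int_0^L\sum_k\Big\{\int_s^{2L}\big[Q,J_2(y_{s,k},y_{s,k})-J_2(y^\circ_{s,k},y^\circ_{s,k})\big]\,dt+\mathcal H(y_{s,k},y_{s,k})\big|_{2L}\Big\}\,ds.$$

Apply (B13) with $t_1=s+1$ and $t_2=2L$. Note that $\sum_ky^\circ_{s,k}\otimes y^\circ_{s,k}=k_{t-s}$ pointwise, and put $g(t,u)=[Q,k_u:J_2]$, which is $L$-periodic in $t$. We obtain

$$\frac2{\varepsilon^2}\,\mathbb E\Psi-2\nu L=\int_0^L\!dt\int_1^t g\,du+\int_L^{2L}\!dt\int_{t-L}^tg\,du-\int_0^L\!ds\int_{s+1}^{2L}g(t,t-s)\,dt.$$

All three integrals converge absolutely, because $|g|\lesssim u^{-3/2}$. Compare them at fixed $u$.

For $u<1$, only the first two contribute. They give $-\int_0^ug\,dt+\int_L^{L+u}g\,dt$, which vanishes by periodicity.

For $u>1$, the first two together cover $u\le t\le\min(2L,L+u)$. This is exactly the range of the third, so they cancel it.

The right side is therefore zero, and $\mathbb E\Psi=\varepsilon^2\nu L$.

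### 6. Summation over the windows

Return to the solution of Eq. (1), and restart the construction at each time $jL$. Let $\mathcal A_t$ be the event that every window meeting $[0,t]$ is good. A union bound gives the probability estimate in (9). By (B9) and induction, on $\mathcal A_t$ the solution exists and each window starts within $\delta$ of $\chi$. Lemma 1(b) then gives the asserted bound on $X-X_0(\theta)$.

Let $\mathcal G_j$ be the event that all windows before $jL$ are good. It is determined at time $jL$. On this event, (B12) applies to window $j$ conditionally on the past. By Sections 4 and 5, the variables

$$\mathbf 1_{\mathcal G_j}\big(\Psi_j-\varepsilon^2\nu L+\mathcal N_{0,j}\big)$$

are martingale differences with $L^2(\mathbb P)$ norm $O(\varepsilon\delta)$. Doob's inequality bounds the expected maximum of their partial sums by $C\varepsilon\delta\sqrt{1+t}$. On $\mathcal A_t$, the remainders $\mathcal R_j$ contribute at most $C\delta(\varepsilon^2+\eta)(1+t)$ in expectation.

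The integrals in (B12) use the phase $\hat\theta(s)=\theta(jL)+\omega(s-jL)$. On $\mathcal A_t$ we have $|\theta-\hat\theta|\le C\delta$ by (B9). Since $Q$ is Lipschitz, replacing $\hat\theta$ by $\theta$ changes the forcing integral by $O(\delta\eta t)$.

For the stochastic integral, stop when $|\theta-\hat\theta|$ reaches $2C\delta$, when a bad window ends, or when $\theta$ ceases to be defined. None of these occurs before time $t$ on $\mathcal A_t$. Doob's inequality bounds the expected maximal change of the stopped integral by $C\varepsilon\delta\sqrt t$.

It remains to treat an incomplete final window. The phase and drift terms contribute $O(\delta)$ to the error there. The supremum of the stochastic integral over any one window has fourth moment $O(\varepsilon^4)$. Its maximum over all the windows therefore has mean $O(\varepsilon(1+t)^{1/4})$.

Altogether,

$$\mathbb E\Big(\mathbf 1_{\mathcal A_t}\sup_{s\le t}|\mathcal E(s)|\Big)\lesssim\delta+\varepsilon\delta\sqrt{1+t}+\varepsilon(1+t)^{1/4}+\delta(\varepsilon^2+\eta)t\lesssim\delta\{1+(\varepsilon^2+\eta)t\}.$$

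This proves the theorem. ∎

## References

[1] A. T. Winfree, *The Geometry of Biological Time* (Springer, 1980).

[2] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[3] K. Yoshimura and K. Arai, Phys. Rev. Lett. **101**, 154101 (2008).

[4] J. Teramae, H. Nakao, and G. B. Ermentrout, Phys. Rev. Lett. **102**, 194102 (2009).

[5] G. Giacomin, C. Poquet, and A. Shapira, Small noise and long time phase diffusion in stochastic limit cycle oscillators, arXiv:1512.04436.

[6] H. Nakao, T. Yanagita, and Y. Kawamura, Phase reduction approach to synchronization of spatiotemporal rhythms in reaction-diffusion systems, arXiv:1406.0274.

[7] H. Nakao, Phase and amplitude description of complex oscillatory patterns in reaction-diffusion systems, arXiv:2104.11546.

[8] Y. Xu, Koopman amplitudes and Floquet asymptotics of oscillatory reaction–diffusion patterns, arXiv:2612.26786.

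[9] Z. P. Adams and J. MacLaurin, The isochronal phase of stochastic PDE and integral equations: metastability and other properties, arXiv:2210.10681.

[10] Z. P. Adams, Existence, regularity, and a strong Itô formula for the isochronal phase of SPDE, arXiv:2109.04515.

[11] C. Kuehn and J. van Winden, Synchronization by noise for traveling pulses, arXiv:2501.13565.

[12] G. Da Prato and A. Debussche, Ann. Probab. **31**, 1900 (2003).

[13] N. Berglund and R. Nader, Concentration estimates for slowly time-dependent singular SPDEs on the two-dimensional torus, arXiv:2209.15357.

[14] M. Hairer, M. D. Ryser, and H. Weber, Electron. J. Probab. **17**, no. 39 (2012).

[15] D. Blömker and J. M. Tölle, Singular limits for stochastic equations, arXiv:2204.09545.

[16] M. Furlan and M. Gubinelli, Weak universality for a class of 3d stochastic reaction-diffusion models, arXiv:1708.03118.

[17] E. Luçon and C. Poquet, Periodicity and longtime diffusion for mean field systems in $\mathbb R^d$, arXiv:2107.02473.

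[18] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chap. 8.

[19] H. Bahouri, J.-Y. Chemin, and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations* (Springer, 2011), Chap. 2.

[20] G. Pisier, Probabilistic methods in the geometry of Banach spaces, in Lecture Notes in Mathematics **1206** (Springer, 1986).

[21] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).
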